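\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title[Quasipolynomial bounds in $B_h$ sets]{Quasipolynomial bounds for linear equations and chromatic numbers in $B_h$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Roth-type theorems in Sidon sets and $B_h$ sets with savings of Behrend shape. A Sidon subset of $\ZZ_N$ with no pairwise distinct solution to a given equation of genus at least two in at least six variables has size at most $\sqrt N\exp(-\Omega((\log N)^{1/16}))$. The previous general bounds saved less than any power of $\log N$. For even $h$, the same saving is obtained for $B_h$ sets and every equation of genus at least $h$ in at least $3h$ variables. For $h\ge4$, Tung had obtained an asymptotic saving for the subclass of subdivided equations.

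We also count the solutions, show that the linear form represents every element of a Bohr set of polylogarithmic rank, and deduce a chromatic dichotomy for $B_h$ sets with quasipolynomial bounds. The main tool is an entropy argument that replaces Fourier transference and gives almost-periodicity for convolutions of polynomially sparse sets.
\end{abstract}
\maketitle

\section{Introduction}

A set $S\subset\ZZ_N$ is a \textit{$B_h$ set} if a sum of $h$ of its elements determines the summands up to order. The $B_2$ sets are the \textit{Sidon sets}. Counting sums gives $|S|=O(N^{1/h})$, and there are $B_h$ sets of this order of size. Several theorems about dense sets are known to have analogs for $B_h$ sets of near-maximum size. We study whether the strong bounds of the dense theory carry over as well.

\subsection{Linear equations in $B_h$ sets}

Throughout, $E$ denotes an equation
\[
E:\ \sum_{i=1}^k c_ix_i=0
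\]
with nonzero integer coefficients. It is \textit{translation invariant} if $\sum_ic_i=0$. Call $S$ \textit{$E$-free} if it contains no solution to $E$ with pairwise distinct coordinates.

If $E$ is translation invariant and $k\ge3$, then $E$-free sets have size $o(N)$ by Roth's theorem. Bounds of the \textit{Behrend shape} $N\exp(-(\log N)^c)$ were obtained for equations in six variables by Schoen and Shkredov \cite{SSh}, in four variables by Schoen and Sisask \cite{SSi}, and for three-term progressions by Kelley and Meka \cite{KM}. The sparse theory starts with the following result.

\begin{theorem}[Conlon--Fox--Sudakov--Zhao \cite{CFSZ}, Prendiville \cite{Pr}]\label{thm:cfsz}
If $E$ is translation invariant and $k\ge5$, then every $E$-free Sidon subset of $\ZZ_N$ has size $o(\sqrt N)$.
\end{theorem}

The savings here are far smaller than in the dense setting. Prendiville saved a power of $\log\log N$, and Ko\'sciuszko \cite{Ko1} improved this to a factor $\exp(c(\log\log N)^{1/7})$. Jing, Pohoata, and Xu \cite{JPX} extended the theorem to $K_{s,t}$-free sets. These three papers use Fourier transference. For a Sidon set of size $\sqrt N/K$, that method passes to a Bohr set of rank polynomial in $K$. It therefore stops working once $K$ exceeds a small power of $\log N$, however strong the dense theorem being transferred.

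For $h\ge3$, Tung \cite{Tung} obtained an asymptotic saving for \textit{$h$-subdivisions}, the equations whose coefficients can be grouped into $h$-tuples of equal numbers.

\begin{theorem}[Tung \cite{Tung}]\label{thm:tung}
If $E$ is a translation-invariant $h$-subdivision and $k\ge3h$, then every $E$-free $B_h$ subset of $\ZZ_N$ has size $o(N^{1/h})$.
\end{theorem}

A subdivision is an equation in the dense set $S+\dots+S$, so the dense theory applies to it directly. Ko\'sciuszko \cite{Ko2} has also obtained a Behrend-shape saving over $\sqrt N$ for one special family of equations. Our hypothesis is stated in terms of a parameter of Ruzsa \cite{Ru}, and it does not require any coefficients to repeat.

\begin{definition}[Genus]
The \textit{genus} of a translation-invariant equation $E$ is the largest $g$ for which $[k]$ has a partition into nonempty parts $I_1,\dots,I_g$ with $\sum_{i\in I_j}c_i=0$ for every $j$.
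\end{definition}

\begin{theorem}\label{thm:main}
Let $h\ge2$ and $r=\lceil h/2\rceil$. Suppose that $E$ has genus at least $2r$ and $k\ge6r$. There is $c=c(E)>0$ such that every $E$-free $B_h$ set $S\subset\ZZ_N$ satisfies
\[
|S|=O_E\Big(N^{1/h}\exp\big(-c(\log N)^{1/16}\big)\Big).
\]
\end{theorem}

For Sidon sets this covers every equation of genus at least two in at least six variables. For even $h$ the hypotheses are genus at least $h$ and $k\ge3h$. A translation-invariant $h$-subdivision has genus at least $h$, so Theorem \ref{thm:main} contains Theorem \ref{thm:tung} for even $h$.

Call a solution \textit{trivial} if, for each value it takes, the coefficients of the coordinates with that value sum to zero. Ruzsa \cite{Ru} showed that a subset of $[N]$ with only trivial solutions to an equation of genus $g$ has size $O(N^{1/g})$. Thus genus $h$ is the critical case, in which his bound has the same order as the largest $B_h$ set. We improve his bound for a natural family of equations, the simplest being $x_1+x_2+x_3+x_4=y_1+3y_2$ and $x_1+x_2+x_3+x_4=2y_1+2y_2$.

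\begin{corollary}\label{cor:ruzsa}
Let $g$ be even, and let $b_1,\dots,b_g$ be positive integers with sum $\ell\ge2g$. If $A\subset[N]$ has only trivial solutions to the genus $g$ equation
\[
x_1+\dots+x_\ell=b_1y_1+\dots+b_gy_g,
\]
then $|A|=O\big(N^{1/g}\exp(-c(\log N)^{1/16})\big)$, with constants depending on the equation.
\end{corollary}

The method also applies in the setting of \cite{JPX}. A set is \textit{$K_{s,t}$-free} if it contains no sumset $X+Y$ with $|X|=s$ and $|Y|=t$.

\begin{theorem}\label{thm:kst}
Let $2\le s\le t$, and suppose that $E$ has genus at least two and $k\ge6$. Every $E$-free, $K_{s,t}$-free subset of $\ZZ_N$ has size $O\big(N^{1-1/s}\exp(-c(\log N)^{1/16})\big)$, with constants depending on $E,s,t$.
\end{theorem}

Behind Theorem \ref{thm:main} is a counting result, which may be read as a Bogolyubov lemma for $B_h$ sets with bounds of the kind Sanders \cite{Sa} obtained for dense sets.

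\begin{theorem}[Counting]\label{thm:count}
Let $h$ and $E$ be as in Theorem \ref{thm:main}. There is $c=c(E)>0$ such that the following holds. Let $N$ be coprime to $c_1\cdots c_k$, and let $S\subset\ZZ_N$ be a $B_h$ set with
\[
|S|\ge e^{-L}N^{1/h},\qquad 1\le L\le c(\log N)^{1/16}.
\]
Then there is a Bohr set $B$ of rank $O_E(L^4)$ and width $e^{-O_E(L)}$ such that, for every $n\in B$, the equation $\sum_ic_ix_i=n$ has at least $e^{-O_E(L^5)}|S|^k/N$ pairwise distinct solutions in $S$.
\end{theorem}

The proof has three steps. Let $u$ and $v$ be the distributions of two linear forms, each in $r$ random elements of $S$. Both are very sparse, but each acquires density $e^{-O(L)}$ after convolution with any measure of density $N^{-o(1)}$. In Section \ref{sec:periods} we deduce that all such convolutions of $u*v$ share a single low-rank Bohr set of almost periods. In Section \ref{sec:local} we localize this: on a typical translate of a Bohr set, $u*v$ becomes uniform after any $r$ further variables of small spread are added, even if these are chosen with knowledge of the translate. In Section \ref{sec:equations} we split $E$ into two halves, and use a random trivial solution to find a translate on which both halves are uniform. Sparse objects are only ever approximated to within a fixed constant in total variation. This is what avoids the exponential loss of Fourier transference.

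\subsection{Chromatic thresholds in $B_h$ sets}

Write $\chi(\ZZ_N,S)$ for the chromatic number of the graph on $\ZZ_N$ in which distinct vertices are adjacent when their difference lies in $\pm S$. Liu, Wu, Yang, and Zhang \cite{LWYZ} classified the equations for which every dense $E$-free set has bounded chromatic number. Tung \cite{Tung} proved that an $E$-free Sidon set of size $\Omega(\sqrt N)$ has bounded chromatic number if some five or more coefficients of $E$ sum to zero. Theorem \ref{thm:count} leads to a result of this type for every $h$, with a quasipolynomial bound. Here $E$ need not be translation invariant.

\begin{theorem}[Dichotomy]\label{thm:chrom}
Let $h\ge2$ and $r=\lceil h/2\rceil$. Suppose there is $I\subseteq[k]$ with $|I|\ge6r$ such that $\sum_{i\in I}c_ix_i=0$ is translation invariant of genus at least $2r$. Let $N$ be coprime to $c_1\cdots c_k$, and let $L\ge1$. Then every $E$-free $B_h$ set $S\subset\ZZ_N$ satisfies
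\[
|S|<e^{-L}N^{1/h}\qquad\text{or}\qquad\chi(\ZZ_N,S)\le\exp\big(O_E(L^{16})\big).
\]
\end{theorem}

\subsection{Some remaining questions}

Tung \cite{Tung} asked whether every translation-invariant equation in more than $2h$ variables forces $|S|=o(N^{1/h})$. We do not settle this in general. Our argument says nothing about genus one, and for odd $h$ it misses the critical genus by one. Second, it is natural to ask for a Behrend-shape saving for Sidon sets and five-variable equations of genus two, such as $x_1+x_2+x_3=y_1+2y_2$. Third, we have not optimized the exponent $1/16$, and we have no matching construction, so a power saving is not ruled out. In dense sets, equations of genus at least two do have polynomial supersaturation, by a theorem of Gir\~ao, Hurley, Illingworth, and Michel \cite{GHIM}.

\subsection{Notation and conventions}

A \textit{measure} is a probability measure on $\ZZ_N$, viewed as a function with sum $1$. Inequalities between measures are pointwise. Put $e_N(x)=e^{2\pi ix/N}$ and
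\[
\|f\|=\sum_x|f(x)|,\qquad f*g(x)=\sum_yf(y)g(x-y),\qquad\widehat f(\xi)=\sum_xf(x)e_N(-\xi x).
\]
Also put $\tau_tf(x)=f(x-t)$ and $\widetilde f(x)=f(-x)$. For a measure $\nu$ define
\[
\cE(\nu)=N\sum_x\nu(x)^2=\sum_\xi|\widehat\nu(\xi)|^2,\qquad\kappa(\nu)=\log\cE(\nu),\qquad\Delta(\nu)=\sum_x\nu(x)\log\big(N\nu(x)\big).
\]
Jensen's inequality gives $0\le\Delta\le\kappa$. Convolution with a measure increases neither $\kappa$ nor $\|\cdot\|$. The relative entropy $\KL(\nu,\nu')=\sum_x\nu(x)\log(\nu(x)/\nu'(x))$ satisfies Pinsker's inequality $\|\nu-\nu'\|^2\le2\KL(\nu,\nu')$.

For $\Gamma\subset\ZZ_N$ and $0<\theta\le1/2$, the \textit{Bohr set} $B(\Gamma,\theta)$ of \textit{rank} $d=|\Gamma|$ and \textit{width} $\theta$ consists of those $x$ for which $\xi x/N$ is within $\theta$ of an integer for all $\xi\in\Gamma$. Cutting the circle into $\lceil1/\theta\rceil$ equal arcs shows that
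\begin{equation}\label{eq:cells}
\ZZ_N\text{ has a partition into at most }(2/\theta)^d\text{ cells }V\text{ with }V-V\subset B(\Gamma,\theta).
\end{equation}
In particular $|B(\Gamma,\theta)|\ge(\theta/2)^dN$. Finally, $\eps=10^{-3}$ throughout.

\section{Energy and diffusion}\label{sec:energy}

This section isolates the properties of $S$ that will be used. For Sidon sets, an estimate of the following kind is also the starting point of \cite{Pr}.

\begin{definition}
Let $D\ge1$ and $0<\eta\le1$. A measure $u$ is \textit{$(D,\eta)$-diffuse} if
\[
\cE(u*\nu)\le e^D\big(1+\eta\,\cE(\nu)\big)\qquad\text{for every measure }\nu.
\]
A set $S$ with uniform measure $\mu$ is \textit{$(r,D,\eta)$-admissible} if $\mu^{*r}$ is $(D,\eta)$-diffuse, $\kappa(\mu^{*2r})\le D$, and $|S|\ge1/\eta$.
\end{definition}

A measure with $\kappa(u)\le D$ is $(D,\eta)$-diffuse for every $\eta$. If $u$ is $(D,\eta)$-diffuse, then every measure $u'\le e^Ru$ is $(D+2R,\eta)$-diffuse.

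\begin{lemma}\label{lem:bh}
Let $S\subset\ZZ_N$ be a $B_h$ set with $|S|\ge e^{-L}N^{1/h}$, where $L\ge1$. Then $S$ is $(r,O_h(L),1/|S|)$-admissible for $r=\lceil h/2\rceil$.
\end{lemma}

\begin{proof}
Since $\mu^{*h}\le h!|S|^{-h}$, we have $\cE(\mu^{*2r})\le\cE(\mu^{*h})\le h!e^{hL}$.

Consider $x_1+\dots+x_r-y_1-\dots-y_{h-r}$ with all variables independent and uniform in $S$. The probability that some $x_i$ equals some $y_j$ is at most $r^2/|S|$. Suppose that two tuples $(x,y)$ and $(x',y')$ with no such coincidence give the same value. By the $B_h$ property, the entries of $x,y'$ form the same multiset as those of $x',y$. Hence $x'$ is a permutation of $x$, and $y'$ is a permutation of $y$. It follows that
\[
\mu^{*r}*\widetilde\mu^{*(h-r)}\le r!^2|S|^{-h}+m
\]
for some $m\ge0$ with $\|m\|\le r^2/|S|$. A bound of the same form holds for $\mu^{*r}*\widetilde\mu^{*r}$, after one more convolution if $h$ is odd. Since $\nu*\widetilde\nu\le\cE(\nu)/N$,
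\[
\cE(\mu^{*r}*\nu)=N\sum_x(\mu^{*r}*\widetilde\mu^{*r})(x)\,(\nu*\widetilde\nu)(x)\le r!^2e^{hL}+\frac{r^2}{|S|}\cE(\nu).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kst}
Let $S\subset\ZZ_N$ be $K_{s,t}$-free with $e^{-L}N^{1-1/s}\le|S|\le N^{1-1/s}$, where $L\ge1$. Then $S$ is $(1,O_{s,t}(L),\eta)$-admissible for $\eta=\max(N^{-1/s},1/|S|)$.
\end{lemma}

\begin{proof}
Draw $y_1,\dots,y_s$ independently from $\nu$. They fail to be distinct with probability at most $s^2\cE(\nu)/N$. When they are distinct, the translates $S+y_i$ have fewer than $t$ common points. By Jensen's inequality,
\begin{align*}
\cE(\mu*\nu)\le\cE(\mu*\nu)^{s-1}&\le N^{s-1}\sum_x(\mu*\nu)(x)^s\\
&=\frac{N^{s-1}}{|S|^s}\,\EE\Big|\bigcap_i(S+y_i)\Big|\le e^{sL}\Big(t+s^2\frac{|S|}N\cE(\nu)\Big).
\end{align*}
Thus $\mu$ is diffuse. Taking $\nu=\mu$, for which $\cE(\nu)=N/|S|$, bounds $\kappa(\mu*\mu)$.
\end{proof}

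Write $\mu_b$ for the distribution of $bx$ when $x$ is uniform in $S$.

\begin{lemma}[Dilates]\label{lem:dilates}
Let $S$ be $(r,D,\eta)$-admissible, let $b_1,\dots,b_\ell$ be coprime to $N$, and put $u=\mu_{b_1}*\dots*\mu_{b_\ell}$. If $\ell\ge r$, then $u$ is $(D,\eta)$-diffuse. If $\ell\ge2r$, then $\kappa(u)\le D$. If $\ell\ge4r$, then $u\le e^D/N$.
\end{lemma}

\begin{proof}
For $\ell\ge r$, H\"older's inequality gives
\[
\cE(u*\nu)\le\max_j\sum_\xi|\widehat\mu(b_j\xi)|^{2r}|\widehat\nu(\xi)|^2.
\]
The $j$th sum equals $\cE(\mu^{*r}*\nu')$, where $\nu'$ is the dilate of $\nu$ by $b_j^{-1}$, and $\cE(\nu')=\cE(\nu)$. In the same way, $\sum_\xi|\widehat\mu(\xi)|^{4r}\le e^D$ bounds $\sum_\xi|\widehat u(\xi)|^2$ when $\ell\ge2r$, and bounds $\sum_\xi|\widehat u(\xi)|$ when $\ell\ge4r$.
\end{proof}

\section{Almost periods}\label{sec:periods}

The next lemma takes the place of the almost-periodicity theorem of Croot and Sisask \cite{CS}. Total variation forms of that theorem for dense sets were recently proved by Fei \cite{Fei} and by Hosseini, Kelley, and Lovett \cite{HKL}. Those proofs sample from one of the sets, and pay a power of its density. We instead maximize an entropy, so that the cost depends only on the diffusion parameter $D$.

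\begin{lemma}[Entropy lemma]\label{lem:entropy}
Let $D,R\ge1$, let $0<\delta<1$, and let $Y\subset\ZZ_N$ be nonempty. Put
\[
M=\log(N/|Y|)+4DR/\delta^2,
\]
and assume that $\eta e^{M+R}\le\delta^4/16$. Let $u$ be a random measure taking finitely many values, all $(D,\eta)$-diffuse. Then there is a measure $\sigma$ supported on $Y$ with $\kappa(\sigma)\le M$ such that
\[
\EE_u\big\|u*\nu-u*\nu*\sigma*\widetilde\sigma\big\|\le\delta\qquad\text{for every measure }\nu\text{ with }\kappa(\nu)\le R.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\delta^2/(4R)$. By compactness, some measure $\sigma$ supported on $Y$ maximizes
\[
\EE_u\min\{\Delta(u*\sigma),D\}-\lambda\kappa(\sigma).
\]
Comparison with the uniform measure on $Y$ gives $\kappa(\sigma)\le\log(N/|Y|)+D/\lambda=M$.

Fix $\nu$ with $\kappa(\nu)\le R$. Draw $y\sim\sigma$ and $x\sim\nu$ independently of each other and of $u$. Let $\pi$ be the distribution of $t=y-x$, and let $\sigma_t$ be the conditional distribution of $y$ given $t$. Then $\pi(t)\sigma_t(y)=\sigma(y)\nu(y-t)$, so
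\[
\sum_t\pi(t)^2\cE(\sigma_t)=\cE(\sigma)\cE(\nu)/N.
\]
The Cauchy--Schwarz inequality, and then Jensen's inequality, give
\begin{equation}\label{eq:cost}
\EE_t\sqrt{\cE(\sigma_t)}\le\sqrt{\cE(\sigma)\cE(\nu)},\qquad\EE_t\,\kappa(\sigma_t)\le\kappa(\sigma)+R.
\end{equation}
Since $u$ is diffuse and $\log(1+q)\le\sqrt q$ for $q\ge0$,
\[
\Delta(u*\sigma_t)\le\min\{\Delta(u*\sigma_t),D\}+\sqrt{\eta\,\cE(\sigma_t)}.
\]
Each $\sigma_t$ is supported on $Y$. The maximality of $\sigma$ and \eqref{eq:cost} therefore yield
\[
\EE_{u,t}\,\Delta(u*\sigma_t)-\EE_u\,\Delta(u*\sigma)\le\lambda R+\sqrt{\eta e^{M+R}}\le\delta^2/2.
\]
As $\EE_t\sigma_t=\sigma$, the left side equals $\EE_{u,t}\KL(u*\sigma_t,u*\sigma)$. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\EE_{u,t}\|u*\sigma_t-u*\sigma\|\le\delta.
\end{equation}
Finally, $\EE_t\tau_{-t}\sigma_t$ is the distribution of $y-t=x$, which is $\nu$, whereas $\EE_t\tau_{-t}\sigma=\sigma*\widetilde\sigma*\nu$. Hence
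\[
u*\nu-u*\nu*\sigma*\widetilde\sigma=\EE_t\,\tau_{-t}(u*\sigma_t-u*\sigma),
\]
and the lemma follows from \eqref{eq:pinsker}.
\end{proof}

The measure $\sigma$ gets sparser as $R$ grows. For a convolution of two diffuse measures, a second application of the lemma removes this dependence. It is essential below that the bounds on the rank and width do not involve $R$.

\begin{proposition}[Common almost periods]\label{prop:periods}
There is an absolute constant $C$ such that the following holds. Let $D,R\ge1$ and $\log(1/\eta)\ge C(DR+D^4)$, and let $u,v$ be $(D,\eta)$-diffuse. Then there is a Bohr set $B$ of rank at most $CD^4$ and width at least $e^{-CD}$ such that
\[
\|\tau_t(u*v*\nu)-u*v*\nu\|\le\eps
\]
for every $t\in B$ and every measure $\nu$ with $\kappa(\nu)\le R$.
\end{proposition}

\begin{proof}
Put $\delta=\eps/5$, and apply Lemma \ref{lem:entropy} to $u$ with $Y=\ZZ_N$ to obtain $\sigma$. Let $f=u*\sigma$, $g=v*\widetilde\sigma$, and $F=f*g$. Then
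\begin{equation}\label{eq:model}
\|u*v*\nu-F*\nu\|\le\delta\qquad\text{whenever }\kappa(\nu)\le R.
\end{equation}
Since $\eta\,\cE(\sigma)\le1$, diffusion gives $\kappa(f),\kappa(g)\le2D$.

Let $n=\lceil D+\log(2/\delta)\rceil$. Apply Lemma \ref{lem:entropy} to $f$, with $2D$ in place of both $D$ and $R$, and with error $\delta/n$. We obtain $\sigma_0$ with $\kappa(\sigma_0)=O(D^4)$ and $\|F-F*\sigma_0*\widetilde\sigma_0\|\le\delta/n$. By telescoping,
\begin{equation}\label{eq:boot}
\|F-F'\|\le\delta,\qquad\text{where }F'=F*(\sigma_0*\widetilde\sigma_0)^{*n}.
\end{equation}

We pass to a Bohr set as in Sanders \cite{Sa}, by way of Chang's lemma \cite{Ch}, whose short entropy proof we recall. Let $\Sigma=\{\xi:|\widehat{\sigma_0}(\xi)|\ge1/2\}$. Take $\Gamma\subset\Sigma$ maximal such that no nontrivial $\{-1,0,1\}$-combination of its elements vanishes, and put $d=|\Gamma|$. Every element of $\Sigma$ is then a $\{-1,0,1\}$-combination of elements of $\Gamma$. Choose phases $\alpha_\xi$ with $\alpha_\xi\widehat{\sigma_0}(\xi)=|\widehat{\sigma_0}(\xi)|$. The function
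\[
\phi(x)=\frac1N\prod_{\xi\in\Gamma}\Big(1+\frac14\operatorname{Re}\big(\alpha_\xi e_N(-\xi x)\big)\Big)
\]
is a measure. Using $\log(1+q)\ge q-q^2$ for $|q|\le1/4$, we get
\[
0\le\KL(\sigma_0,\phi)\le\Delta(\sigma_0)-d\Big(\frac18-\frac1{16}\Big).
\]
Thus $d=O(D^4)$.

Let $\theta=\delta e^{-D}/(2\pi(d+1))$ and $B=B(\Gamma,\theta)$. For $t\in B$, Cauchy--Schwarz and Parseval give
\[
\|\tau_tF'-F'\|\le\sqrt{\cE(F)}\,\max_\xi|\widehat{\sigma_0}(\xi)|^{2n}|1-e_N(\xi t)|\le e^D\max\{2\pi d\theta,\ 2\cdot4^{-n}\}\le\delta.
\]
Combining this with \eqref{eq:model} and \eqref{eq:boot} bounds the required norm by $5\delta=\eps$.
\end{proof}

\section{Local uniformity}\label{sec:local}

For measures $a$ and $\rho$, and for $z$ in the support of $a*\rho$, define the \textit{localization}
\[
a_z(x)=\frac{a(x)\rho(z-x)}{(a*\rho)(z)}.
\]
This is the conditional distribution of $x$ given $x+t=z$, where $x\sim a$ and $t\sim\rho$ are independent. In the application, $a_z$ will be convolved with a measure $\zeta$ that is correlated with $z$. We therefore need the supremum in \eqref{eq:local} to be inside the expectation.

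\begin{proposition}[Local uniformity]\label{prop:local}
There is an absolute constant $C_1$ such that, for every $C_0\ge1$, there is $c>0$ with the following property. Let $1\le D\le c(\log(1/\eta))^{1/16}$, and let $u_1,v_1,u_2,v_2$ be $(D,\eta)$-diffuse. Then there are a Bohr set $B$ of rank at most $C_1D^4$ and width at least $e^{-C_1D}$, and a symmetric measure $\rho\le e^{C_1D^5}/N$, such that
\begin{equation}\label{eq:folner}
\|\tau_t\rho-\rho\|\le\eps\qquad\text{for all }t\in B.
\end{equation}
Moreover, for $i=1,2$, the localizations of $a=u_i*v_i$ satisfy
\begin{equation}\label{eq:local}
\EE_{z\sim a*\rho}\ \sup_\zeta\|a_z*\zeta-\tau_z\rho\|\le12\eps,
\end{equation}
where $\zeta$ ranges over the measures supported on $B$ with $\kappa(v_i*\zeta)\le C_0D^5$.
\end{proposition}

\begin{proof}
Let $R=C_2D^{15}$, where $C_2$ will be chosen in terms of $C_0$. No implied constant below depends on $C_2$. Every hypothesis on $\eta$ that we need has the form $\log(1/\eta)\ge C'D^{16}$ with $C'=C'(C_0,C_2)$, so all of them hold once $c$ is small.

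\textbf{Step 1: choice of $B$ and $\rho$.} The implied constants in this step are absolute. Apply Proposition \ref{prop:periods} with this $R$ to both pairs $(u_i,v_i)$. Taking the union of the frequency sets and the smaller width, we get a Bohr set $B(\Gamma,\theta)$ that works for both, with $|\Gamma|=O(D^4)$ and $\theta\ge e^{-O(D)}$.

For an integer $J\ge1$, put $\theta'=\theta/(4J)$ and $B_j=B(\Gamma,\theta/4+j\theta')$ for $0\le j\le J$. These sets are nested, and their sizes lie between $e^{-O(D^5)}N$ and $N$. So for a suitable $J=O(D^5)$ there is $j<J$ with $|B_j|\ge(1-\eps/2)|B_{j+1}|$. Let $\beta$ be uniform on $B_{j+1}$, and set
\[
\rho=\beta*\beta,\qquad B=B(\Gamma,\theta').
\]
For $t\in B$, both $B_{j+1}$ and $B_{j+1}+t$ contain $B_j$, which gives \eqref{eq:folner}. Also $\beta,\rho\le e^{O(D^5)}/N$, and $\rho$ is supported on $B(\Gamma,\theta)$. This fixes $C_1$.

\textbf{Step 2: a smoothing that serves every $\zeta$.} Fix $i$ and write $(u,v)=(u_i,v_i)$. Draw $x\sim u$, $x'\sim v$, and $t,t'\sim\beta$, all independently. Put $b=x+t$, $b'=x'+t'$, and $z=b+b'$. Let $u^b$ be the distribution of $x$ given $b$, and let $v^{b'}$ be that of $x'$ given $b'$. Then $z\sim a*\rho$ and
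\begin{equation}\label{eq:mixture}
a_z=\EE\big[u^b*v^{b'}\,\big|\,z\big].
\end{equation}
Call $b$ \textit{good} if $(u*\beta)(b)\ge\eps/N$, and call $b'$ \textit{good} if $(v*\beta)(b')\ge\eps/N$. Each is good with probability at least $1-\eps$. For good values we have $u^b\le e^{O(D^5)}u$ and $v^{b'}\le e^{O(D^5)}v$. Hence these measures are $(O(D^5),\eta)$-diffuse, and $\kappa(v^{b'}*\zeta)=O(D^5)$ for every allowed $\zeta$.

For each good $b$, apply Lemma \ref{lem:entropy} to the single measure $u^b$. It gives a measure $\omega_b$ with $\kappa(\omega_b)=O(D^{10})$ such that
\begin{equation}\label{eq:first}
\|u^b*v^{b'}*\zeta-u^b*v^{b'}*\zeta*\omega_b\|\le\eps\qquad\text{for all good }b'\text{ and all allowed }\zeta.
\end{equation}
Next apply the lemma to the random measure $v^{b'}$, conditioned on $b'$ being good, with $Y=B(\Gamma,\theta'/2)$. It gives one measure $\omega$, supported on $Y-Y\subset B$ and with $\kappa(\omega)=O(D^{15})$, such that
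\begin{equation}\label{eq:second}
\EE\Big[\|v^{b'}*\omega_b-v^{b'}*\omega_b*\omega\|\ \Big|\ b'\text{ good}\Big]\le\eps\qquad\text{for every fixed good }b.
\end{equation}
We choose $C_2$ so large that $\kappa(\omega)\le R$.

Put $H=u^b*v^{b'}*\zeta$. For good $b$ and $b'$, compare $H$ successively with $H*\omega_b$, $H*\omega_b*\omega$, and $H*\omega$. By \eqref{eq:first},
\[
\|H-H*\omega\|\le2\eps+\|v^{b'}*\omega_b-v^{b'}*\omega_b*\omega\|.
\]
The right side does not involve $\zeta$. Since $b$ and $b'$ are independent, \eqref{eq:second} bounds its mean over good pairs by $3\eps$. The other pairs have probability at most $2\eps$, and for them $\|H-H*\omega\|\le2$. By \eqref{eq:mixture} and convexity,
\begin{equation}\label{eq:smooth}
\EE_z\sup_\zeta\|a_z*\zeta-a_z*\zeta*\omega\|\le7\eps.
\end{equation}

\textbf{Step 3: the smoothed localization.} Let $p=a*\rho$ and $F=a*\omega$. Consider the following probability distributions on pairs $(z,w)$:
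\begin{align*}
P_0(z,w)&=p(z)(a_z*\omega)(w)=\sum_y\omega(y)a(w-y)\rho(z-w+y),\\
P_1(z,w)&=F(w)\rho(z-w),\\
P_2(z,w)&=F(z)\rho(z-w),\\
P_3(z,w)&=p(z)\rho(z-w).
\end{align*}
Because $\omega$ is supported on $B$, \eqref{eq:folner} gives $\|P_0-P_1\|\le\eps$. Because $\kappa(\omega)\le R$ and $\rho$ is supported on $B(\Gamma,\theta)$, Proposition \ref{prop:periods} gives $\|P_1-P_2\|\le\eps$. The $z$-marginals of $P_0$ and $P_2$ are $p$ and $F$, so $\|P_2-P_3\|=\|F-p\|\le2\eps$. As $\rho$ is symmetric,
\begin{equation}\label{eq:bump}
\EE_z\|a_z*\omega-\tau_z\rho\|=\|P_0-P_3\|\le4\eps.
\end{equation}
Finally,
\[
\|a_z*\zeta-\tau_z\rho\|\le\|a_z*\zeta-a_z*\zeta*\omega\|+\|a_z*\omega-\tau_z\rho\|+\|\rho*\zeta-\rho\|.
\]
The last term is at most $\eps$ by \eqref{eq:folner}. Now \eqref{eq:local} follows from \eqref{eq:smooth} and \eqref{eq:bump}.
\end{proof}

\section{Linear equations in $B_h$ sets}\label{sec:equations}

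All of our results follow from one statement about admissible sets.

\begin{theorem}\label{thm:general}
Suppose that $E$ has genus at least $2r$ and $k\ge6r$. There is $c=c(E)>0$ such that the following holds. Let $N$ be coprime to $c_1\cdots c_k$, and let $S\subset\ZZ_N$ be $(r,D,\eta)$-admissible with $1\le D\le c(\log(1/\eta))^{1/16}$. Then there is a Bohr set $B$ of rank $O(D^4)$ and width $e^{-O(D)}$ with the following property. For every $n\in B$ and every $X\subset\ZZ_N$ with $|X|\le\eta^{-1/2}$, the equation $\sum_ic_ix_i=n$ has at least $e^{-O_E(D^5)}|S|^k/N$ pairwise distinct solutions in $S\setminus X$.
\end{theorem}

\begin{proof}
\textbf{Splitting the equation.} Merging parts if necessary, partition $[k]$ into exactly $2r$ parts $I_1,\dots,I_{2r}$ whose coefficients sum to zero. Let $j(i)$ denote the index of the part containing $i$. Each $I_j$ contains two distinct indices $p_j,q_j$, since the coefficients are nonzero. At least $k-4r\ge2r$ indices remain. Divide them into sets $Q_1$ and $Q_2$, each of size at least $r$. By Lemma \ref{lem:dilates}, the measures
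\begin{align*}
u_1&=\mu_{c_{p_1}}*\dots*\mu_{c_{p_r}},&v_1&=\mu_{c_{p_{r+1}}}*\dots*\mu_{c_{p_{2r}}},\\
u_2&=\mu_{c_{q_1}}*\dots*\mu_{c_{q_r}},&v_2&=\mu_{c_{q_{r+1}}}*\dots*\mu_{c_{q_{2r}}}
\end{align*}
are $(D,\eta)$-diffuse. Write $a^{(m)}=u_m*v_m$ for $m=1,2$. Apply Proposition \ref{prop:local}, with $C_0=C_0(E)$ to be specified, to obtain $B=B(\Gamma,\theta)$ and $\rho$. Put $c_*=\sum_i|c_i|$ and $B^-=B(\Gamma,\theta/c_*)$.

\textbf{Choosing a trivial solution.} Draw $s_1,\dots,s_{2r}$ uniformly from $S$ and $t\sim\rho$, all independently. Define
\[
z_1=\sum_jc_{p_j}s_j+t,\qquad z_2=\sum_jc_{q_j}s_j-t,\qquad S_j=S\cap(s_j+B^-).
\]
Since $\rho$ is symmetric, $z_m\sim a^{(m)}*\rho$ for $m=1,2$. Since the coefficients in each part sum to zero,
\begin{equation}\label{eq:trivial}
\sum_{i\in Q_1\cup Q_2}c_is_{j(i)}=-z_1-z_2.
\end{equation}
We claim that some outcome has all of the following properties:
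\begin{enumerate}
\item[(i)] for $m=1,2$, the supremum in \eqref{eq:local} for $a^{(m)}$ at $z_m$ is at most $1/10$;
\item[(ii)] for $m=1,2$, we have $(a^{(m)}*\rho)(z_m)\ge\eps/N$;
\item[(iii)] for every $j$, we have $|S_j|\ge e^{-O_E(D^5)}|S|$.
\end{enumerate}
By Markov's inequality, (i) fails with probability at most $240\eps$. Property (ii) fails with probability at most $2\eps$. For (iii), use \eqref{eq:cells} for $B^-$ to partition $\ZZ_N$ into $T=e^{O_E(D^5)}$ cells. The cells with fewer than $\eps|S|/(2rT)$ points of $S$ together contain at most $\eps|S|/(2r)$ points of $S$. So with probability at least $1-\eps$, no $s_j$ lies in such a cell, and then (iii) holds. As $243\eps<1$, the claim follows. Fix such an outcome.

\textbf{Matching the two halves.} For $i\in Q_1\cup Q_2$, let $x_i$ be independent and uniform in $S_{j(i)}$, and let $\nu_i$ be the distribution of $c_ix_i$. By (ii) and (iii),
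\begin{equation}\label{eq:dominate}
a^{(m)}_{z_m}\le e^{O(D^5)}a^{(m)},\qquad\nu_i\le e^{O_E(D^5)}\mu_{c_i}.
\end{equation}
Let $\zeta_m$ be the distribution of $\sum_{i\in Q_m}c_i(x_i-s_{j(i)})$. It is supported on $B$. By \eqref{eq:dominate}, a translate of $v_m*\zeta_m$ is at most $e^{O_E(D^5)}$ times a convolution of at least $2r$ dilates of $\mu$. Lemma \ref{lem:dilates} then gives $\kappa(v_m*\zeta_m)\le C_0D^5$ for a constant $C_0$ depending only on $E$ and the absolute constant $C_1$. This is the value of $C_0$ we use. By (i), the measures $\alpha_m=a^{(m)}_{z_m}*\zeta_m$ satisfy
\[
\|\alpha_m-\tau_{z_m}\rho\|\le1/10.
\]

Let $n\in B$. The measures $w\mapsto\alpha_1(z_1+w)$ and $w\mapsto\alpha_2(z_2+n-w)$ are within $1/10$ of $\rho$ and $\tau_n\rho$, respectively. By \eqref{eq:folner} their distance is less than $1$, so their pointwise minimum has mass at least $1/2$. By Cauchy--Schwarz,
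\[
(\alpha_1*\alpha_2)(z_1+z_2+n)=\sum_w\alpha_1(z_1+w)\,\alpha_2(z_2+n-w)\ge\frac1{4N}.
\]
By \eqref{eq:trivial}, the left side is the value at $n$ of the convolution of $a^{(1)}_{z_1}$, $a^{(2)}_{z_2}$, and all the $\nu_i$. Thus \eqref{eq:dominate} gives
\[
(\mu_{c_1}*\dots*\mu_{c_k})(n)\ge e^{-O_E(D^5)}/N.
\]
That is, $\sum_ic_ix_i=n$ has at least $e^{-O_E(D^5)}|S|^k/N$ solutions in $S$.

\textbf{Discarding degenerate solutions.} After one or two coordinates are fixed, at least $k-2\ge4r$ variables remain, and the last part of Lemma \ref{lem:dilates} applies. So the number of solutions with two equal coordinates, or with a coordinate in $X$, is at most
\[
(k^2+k|X|)\,e^D\frac{|S|^{k-1}}N\le2k^2\eta^{1/2}e^D\frac{|S|^k}N.
\]
Since $\eta\le\exp(-(D/c)^{16})$, this is less than half of the preceding lower bound when $c$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
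By Lemma \ref{lem:bh}, $S$ is $(r,D,\eta)$-admissible with $D=O_h(L)$ and $\eta=1/|S|$. When $c$ is small, $\log(1/\eta)\ge(\log N)/(2h)$, and Theorem \ref{thm:general} applies. Take $X=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:kst}]
We may assume that $N$ is large. Let $c_*=\sum_i|c_i|$, and choose a prime $p$ with $c_*N<p\le2c_*N$. Represent $S$ in $[N]$, and let $S'$ be the image of these representatives in $\ZZ_p$. Consider a linear relation in $S'$ whose coefficients have absolute values summing to at most $c_*$. It holds in $\ZZ$, and hence in $\ZZ_N$. Thus $S'$ is $E$-free, and it is $B_h$ if $S$ is.

If $S$ is $K_{s,t}$-free, then so is $S'$. Indeed, a copy of $K_{s,t}$ is an array $(w_{ij})$ of elements of the set such that $w_{ij}+w_{11}=w_{i1}+w_{1j}$, with distinct entries in the first row and distinct entries in the first column.

Let $L=c(\log p)^{1/16}$ with $c$ small. In the $B_h$ case, Theorem \ref{thm:count} with $n=0$ shows that $|S'|<e^{-L}p^{1/h}$. In the $K_{s,t}$-free case, suppose that $|S'|\ge e^{-L}p^{1-1/s}$. Lemma \ref{lem:kst} applies to a subset of size $\lceil e^{-L}p^{1-1/s}\rceil$, with $\log(1/\eta)\ge(\log p)/(2s)$. Theorem \ref{thm:general} then gives a pairwise distinct solution to $E$, a contradiction.
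\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ruzsa}]
Suppose that $x_1+\dots+x_g=y_1+\dots+y_g$ in $A$. Adding $b_j-1$ copies of each $y_j$ to both sides produces a solution to the given equation. This solution is trivial, so the two original multisets agree. Hence $A$ is $B_g$. A pairwise distinct solution is never trivial, and the equation has genus $g$ and $\ell+g\ge3g$ variables. Apply Theorem \ref{thm:main} to the image of $A$ in $\ZZ_{2\ell N}$, where these relations hold only if they hold in $\ZZ$.
\end{proof}

\section{The dichotomy in $B_h$ sets}

Given the Bohr set of Theorem \ref{thm:general}, we can finish with the coloring argument of \cite{LWYZ} and \cite{Tung}.

\begin{proof}[Proof of Theorem \ref{thm:chrom}]
Suppose that $|S|\ge e^{-L}N^{1/h}$, and let $c>0$ be small in terms of $E$. If $L>c(\log N)^{1/16}$, then $\chi(\ZZ_N,S)\le N\le\exp((L/c)^{16})$. Otherwise, Lemma \ref{lem:bh} lets us apply Theorem \ref{thm:general} to the subequation indexed by $I$, with $\eta^{-1/2}=|S|^{1/2}\ge k$. We obtain $B=B(\Gamma,\theta)$ of rank $O_E(L^4)$ and width $e^{-O_E(L)}$. Put $B^-=B(\Gamma,\theta/\sum_i|c_i|)$.

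Suppose that $|S\cap B^-|\ge k$. Choose distinct $x_j\in S\cap B^-$ for $j\notin I$, and let $X$ be the set of these elements. Then $n=-\sum_{j\notin I}c_jx_j$ lies in $B$. So $\sum_{i\in I}c_ix_i=n$ has a pairwise distinct solution in $S\setminus X$, which contradicts the assumption that $S$ is $E$-free.

Therefore $|S\cap B^-|<k$. Partition $\ZZ_N$ into $e^{O_E(L^5)}$ cells by applying \eqref{eq:cells} to $B^-$. Each cell induces a graph of maximum degree at most $2(k-1)$. Using a separate set of $2k-1$ colors on each cell gives $\chi(\ZZ_N,S)\le e^{O_E(L^5)}$.
\end{proof}

\end{document}
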